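\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hered}{Hered}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Magic functions in higher dimensions]{The magic functions of the symmetrised polydisc and of other domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
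\subjclass[2020]{32A70, 32F45, 46A55, 47A25}
\keywords{Hereditary cone, test functions, symmetrised polydisc, tetrablock, pentablock}
\begin{abstract}
For every domain in $\C^d$ we show that the magic functions account for all extreme rays of the hereditary cone, generate that cone, and solve every two-point Carath\'eodory problem. Agler and Young proved this for the symmetrised bidisc, whose magic functions form a circle modulo M\"obius maps. We prove that, by contrast, a generic analytic map into the disc is magic on the polydisc and symmetrised polydisc of dimension at least three, on the tetrablock and on the pentablock.
\end{abstract}
\maketitle

\section{Introduction}
Following Agler and Young \cite{AY}, call an analytic function $f$ on a domain $\Omega\subset\C^d$ \emph{magic} if the kernel $1-\overline{f(w)}f(z)$ spans an extreme ray of the hereditary cone of $\Omega$ (Definition \ref{hcone}). Their main theorem concerns the case $n=2$ of the symmetrised polydisc $G_n$, the image of $\D^n$ under the elementary symmetric functions. It identifies the extreme rays for $G_2$ as those spanned by
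\[
\overline{g(w)}\big(1-\overline{\Phi_\om(w)}\Phi_\om(z)\big)g(z),\qquad \Phi_\om(s,p)=\frac{2\om p-s}{2-\om s},
\]
with $|\om|=1$ and $g\ne0$ analytic. The $\Phi_\om$ also generate the cone and include a Carath\'eodory extremal for each pair of points.

We first extend the structural part of these results to all domains, with magic functions in place of the $\Phi_\om$ (Theorems \ref{rays} and \ref{cara}). Our main result, Theorem \ref{main}, then treats $G_n$ for every $n\ge3$: \emph{the magic functions are residual, and in particular dense, among all analytic maps into $\D$.} The same holds for $\D^n$ with $n\geq3$, for the tetrablock \cite{AWY}, and for the pentablock, whose magic functions were asked for by Agler, Lykova and Young \cite{ALY}. On these domains a family of functions therefore suffices to test von Neumann's inequality only if its M\"obius images are dense in the whole Schur class.

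Earlier work excludes particular families. The coordinates do not suffice for $\D^n$, $n\ge3$, by Varopoulos \cite{Va}. Nikolov, Pflug, Thomas and Zwonek \cite{NPTZ} showed that the natural rational analogues of $\Phi_\om$ do not compute the Carath\'eodory distance of $G_n$, $n\ge3$; a Schur--Agler class built on such analogues is studied in \cite{PT}. Biswas \cite{Bi} proved, under hyperbolicity and completeness assumptions, that $d$ test functions suffice in dimension $d$ only for the disc and bidisc. He also noted that the family of all normalised Schur functions always suffices. On our domains no proper closed subfamily does. For minimal test families in one variable see \cite{DM,BG}.

Section \ref{s2} deals with arbitrary domains. Section \ref{s3} isolates a geometric property shared by our four examples, and Section \ref{s4} derives the main theorem from it. Section \ref{s5} concerns Carath\'eodory extremals.

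We write $\D,\Delta,\T$ for the open disc, the closed disc and the circle, and $m_c(t)=(t-c)/(1-\bar ct)$. Integrals over $\T$ and $\T^2$ use normalised Haar measure, and $\Pi_p$ is the Poisson kernel of a point $p$ of $\D$ or $\D^2$. Function spaces carry the topology of locally uniform convergence. The set $\Sc$ of analytic maps $\Omega\to\D$ is locally compact and metrisable, so Baire's theorem applies to it.

\section{Extreme rays of the hereditary cone of a domain}\label{s2}
We regard a \emph{hereditary function} as a kernel $h(z,w)$ on $\Omega\times\Omega$, analytic in $z$ and $\bar w$, and write $g^\vee hg$ for $\overline{g(w)}h(z,w)g(z)$. For a commuting tuple $T$ with spectrum in $\Omega$, the hereditary calculus $h\mapsto h(T)$ is linear, unital and continuous, and $(g^\vee hg)(T)=g(T)^*h(T)g(T)$; see \cite{AY}. One calls $\Omega$ a \emph{spectral domain} for $T$ if $\|f(T)\|\le1$ for all $f\in\Sc$.

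\begin{definition}[\cite{AY}]\label{hcone}
$\Hered\Omega$ consists of the hereditary functions $h$ with $h(T)\ge0$ for all $T$ having $\Omega$ as a spectral domain. A function $f\in\Sc$ is \emph{magic} if $1-f^\vee f$ spans an extreme ray of $\Hered\Omega$.
\end{definition}

We say that $\M\subset\Sc$ \emph{generates} $\Hered\Omega$ if this cone is the closed convex hull of the functions $g^\vee(1-f^\vee f)g$ with $f\in\M$, $g\in\Hol\Omega$. Let $\widehat\M$ be the closure in $\Sc$ of $\{m\circ f:m\in\Aut\D,\ f\in\M\}$. Note that
\begin{equation}\label{mob}
1-(m_c\circ f)^\vee(m_c\circ f)=k^\vee(1-f^\vee f)k,\qquad k=\frac{\sqrt{1-|c|^2}}{1-\bar cf},
\end{equation}
so that M\"obius images of magic functions are magic.

\begin{theorem}\label{rays}
Let $\Omega$ be any domain in $\C^d$.
\begin{enumerate}
\item A function spans an extreme ray of $\Hered\Omega$ if and only if it equals $g^\vee(1-f^\vee f)g$ with $f$ magic and $0\neq g\in\Hol\Omega$.
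\item Every $h\in\Hered\Omega$ is the barycentre of a probability measure carried by these functions and $0$.
\item For non-empty $\M\subset\Sc$ the following are equivalent:
\begin{enumerate}
\item $\M$ generates $\Hered\Omega$;
\item $\Omega$ is a spectral domain for each simultaneously diagonalisable tuple $T$ of matrices with spectrum in $\Omega$ such that $\|f(T)\|\le1$ for all $f\in\M$;
\item $\widehat\M$ contains every magic function.
\end{enumerate}
\end{enumerate}
\end{theorem}

Fix $z_0\in\Omega$. The set $\Sc_0=\{f\in\Sc:f(z_0)=0\}$ is compact, so $c(z)=\max_{f\in\Sc_0}|f(z)|$ is continuous and less than $1$. Let $X\subset\Sc_0$ be closed and non-empty. A \emph{model} of $h$ over $X$ consists of a spectral measure $E$ on $X$, acting on a Hilbert space $H$, and an analytic map $u:\Omega\to H$ such that
\begin{equation}\label{model}
h(z,w)=\big\langle(1-Z(w)^*Z(z))u(z),u(w)\big\rangle,\qquad Z(z)=\int_Xf(z)\,E(df).
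\end{equation}
In any model
\begin{equation}\label{ubound}
(1-c(z)^2)\|u(z)\|^2\le h(z,z).
\end{equation}
The next lemma uses Agler's method \cite{Ag}, in the test function form of \cite{DM}. The one after it adapts the localisation argument of \cite{AY}.

\begin{lemma}\label{realn}
Every function with a model belongs to $\Hered\Omega$. Conversely, a hereditary function $h$ has a model over $X$ if $h(T)\ge0$ for each simultaneously diagonalisable matrix tuple $T$ with spectrum in $\Omega$ such that $\|f(T)\|\le1$ for all $f\in X$. In particular each $h\in\Hered\Omega$ has a model over $\Sc_0$.
\end{lemma}
\begin{proof}
Replacing $Z$ by Riemann sums exhibits \eqref{model} as a limit of sums of terms $(1-f^\vee f)\langle E(J)u,u\rangle$. Expansion of $E(J)u$ in an orthonormal basis shows that these lie in $\Hered\Omega$.

For the converse, $h(z,z)\ge0$, so $h$ is Hermitian. Given distinct $z_1,\dots,z_n$, consider the cone of matrices $[\int(1-f(z_i)\overline{f(z_j)})\,d\mu_{ij}]$, where $[\mu_{ij}]$ is a positive matrix measure on $X$. It is closed, because the diagonal entries bound the masses. By the Schur product theorem it contains all positive matrices. If it omits $[h(z_i,z_j)]$, some functional $[t_{ij}]\mapsto\sum k_{ij}t_{ij}$ is non-negative on it and negative at $[h(z_i,z_j)]$. Then $[k_{ij}]\ge0$, and after adding a small multiple of the identity we may write $k_{ij}=\langle e_i,e_j\rangle$ for a basis $(e_i)$. The tuple $T$ with joint eigenvectors $e_i$ and eigenvalues $z_i$ contradicts the hypothesis.

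Weak-$*$ compactness now gives measures $\mu_{zw}$ that serve for all finite subsets of $\Omega$ at once. The GNS construction writes them as $\langle E(\cdot)u(z),u(w)\rangle$, and \eqref{model} holds.

It remains to see that $u$ is analytic. For a continuous positive weight that decays fast enough, $h$ is the kernel of a self-adjoint Hilbert--Schmidt operator on the weighted Bergman space of $\Omega$. Hence $h(z,w)=\langle\al(z),\al(w)\rangle-\langle\beta(z),\beta(w)\rangle$ with $\al,\beta:\Omega\to\ell^2$ analytic. By \eqref{model}, some contraction $[V_{ij}]$ sends $(\al,Zu)$ to $(\beta,u)$ at every point. Thus $u=(1-V_{22}Z)^{-1}V_{21}\al$.
\end{proof}

\begin{lemma}\label{local}
If $h$ spans an extreme ray and has a model over $X$, then $h=g^\vee(1-f^\vee f)g$ for some $f\in X$ and $g\in\Hol\Omega$.
\end{lemma}
\begin{proof}
For Borel $J\subset X$ let $h_J$ be the function modelled by $E(J)u$. Since $h=h_J+h_{X\setminus J}$, we have $h_J=\nu(J)h$ for a probability measure $\nu$. Let $J$ shrink through the neighbourhoods of a point $f$ of its support. The maps $u_J=\nu(J)^{-1/2}E(J)u$ model $h$, so they are pointwise bounded by \eqref{ubound}. Also $\|(Z(z)-f(z))E(J)\|\to0$. Therefore $h/(1-f^\vee f)=\lim\langle u_J,u_J\rangle$ is a positive kernel, say $\sum g_j^\vee g_j$. By extremality $h$ is a positive multiple of any non-zero term $g_j^\vee(1-f^\vee f)g_j$.
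\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
(1) An extreme $h$ has the form given by Lemma \ref{local}, and $f$ is magic because a splitting of $1-f^\vee f$ splits $h$. Conversely, let $f$ be magic and $g^\vee(1-f^\vee f)g=h_1+h_2$, where $h_i\in\Hered\Omega$ is modelled by $u_i$. By \eqref{ubound}, $u_i/g$ is locally bounded, so it extends analytically to $\Omega$. These quotients model two summands of $1-f^\vee f$, which must be multiples of it.

(2) Choose a continuous weight $\varrho>0$ such that $I(k)=\int_\Omega k(z,z)\varrho(z)\,dV$ satisfies $I(h)\le1$. The set $Q=\{k\in\Hered\Omega:I(k)\le1\}$ is convex and closed. If $u$ models $k\in Q$, then \eqref{ubound} and the subharmonicity of $\|u\|^2$ bound $u$ locally, independently of $k$. So $Q$ is compact and metrisable. As $I$ is additive, and positive on non-zero elements, non-zero extreme points of $Q$ span extreme rays. By Choquet's theorem, $h$ is the barycentre of a measure on the extreme points of $Q$.

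(3) (c) implies (a) by \eqref{mob} and (2), and (a) implies (b) by the properties of the calculus. Assume (b), let $f\in\Sc_0$ be magic and put $X=\widehat\M\cap\Sc_0$. By \eqref{mob} and the two lemmas, $1-f^\vee f=g^\vee(1-\phi^\vee\phi)g$ with $\phi\in X$. Setting $w=z_0$ shows that $g$ is a unimodular constant. Hence $f\in\T\phi\subset\widehat\M$, and (c) follows.
\end{proof}

\section{Faceted domains}\label{s3}
In this section and the next, $\Omega$ is bounded, $\Gamma$ is its closure and $\|\cdot\|$ is the supremum norm on $\Gamma$. We suppose that, for some positive integer weights $\nu_j$, the action $\la\cdot z=(\la^{\nu_1}z_1,\dots,\la^{\nu_d}z_d)$ satisfies $\D\cdot\Gamma\subset\Omega$. Homogeneity refers to this action. Expanding $rf(r\cdot z)$ into homogeneous terms shows that the polynomials of norm less than $1$ are dense in $\Sc$.

\begin{definition}
A \emph{facet} is a polynomial map $\Psi:\Delta^2\to\Gamma$ with $\Psi(\la x,\la y)=\la\cdot\Psi(x,y)$, whose \emph{disc} $D=\Psi(\Delta\times\{1\})$ lies in $\partial\Omega$, and such that
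\begin{enumerate}
\item[(F1)] some coordinate of weight one is non-constant on $D$;
\item[(F2)] $D=\{z\in\Gamma:P(z)=0\}$ for a polynomial $P$ with $P(0)=1$;
\item[(F3)] for all $x\in\Delta$ outside a finite set $N\subset\T$, the only zero on $\T$ of $\la\mapsto P(\la\cdot\Psi(x,1))$ is a simple zero at $1$.
\end{enumerate}
Facets $\Psi,\Psi'$ are \emph{equivalent} if $\Psi'(x,y)=\Psi(\al x,\beta y)$ for some $\al,\beta\in\T$. They are \emph{apart} if $\{x\in\Delta:\Psi(x,1)\in\T\cdot D'\}$ is a finite subset of $\T$, and likewise with the roles exchanged.
\end{definition}

\begin{definition}
$\Omega$ is \emph{faceted} if $d\ge3$ and $\partial\Omega$ contains a connected smooth $\T$-invariant manifold $M$ of real dimension $d$, with smooth $\T$-invariant tangent fields $X_1,\dots,X_d$, such that
\begin{enumerate}
\item the $X_j$ are linearly independent over $\C$ at each point;
\item the integral curve of $X_j$ starting at $\tau\in M$ is $t\mapsto\Psi_{\tau,j}(e^{it},1)$ for a facet $\Psi_{\tau,j}$;
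\item any two of the $\Psi_{\tau,j}$ are equivalent or apart.
\end{enumerate}
\end{definition}
It is enough to check (2) for small $t$, since the integral curves are then real-analytic.

\begin{example}\label{ex1}
$\D^n$ and $G_n$ are faceted for $n\ge3$.
\end{example}
\begin{proof}
For $\zeta\in\T^n$ let $L_{\zeta,j}(x,y)$ have $j$th entry $x\zeta_j$ and other entries $y\zeta_i$. This is a facet of $\D^n$, with $N=\emptyset$ and $P=1-\ell$, where $\ell(z)=\frac1{n-1}\sum_{i\ne j}\bar\zeta_iz_i$. Two such facets with the same $j$ are equivalent or have disjoint sets $\T\cdot D$. If $j\neq j'$ and $L_{\zeta,j}(x,1)=L_{\zeta',j'}(x',y')$, then a third coordinate determines $y'$, and hence $x\in\T$. So these facets are apart. Take $M=\T^n$ and let $X_j$ rotate the $j$th coordinate.

For $G_n$, with weights $1,\dots,n$, fix a point of $\T^n$ whose ratios $\zeta_i/\zeta_k$, $i\ne k$, are all distinct. The symmetrisation map $\pi$ embeds a thin invariant neighbourhood of its orbit, on which the ratios stay distinct. Let $M$ be the image, and use the maps $\pi\circ L$, with $P\circ\pi=\prod_\sigma(1-\ell\circ\sigma)$ over all permutations $\sigma$. As the ratios are distinct, $\sigma L$ is apart from $L$ when $\sigma\ne1$, which gives (F3). Finally $\pi\circ L$ and $\pi\circ L'$ are equivalent if $L'$ is equivalent to some $\sigma L$, and apart otherwise.
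\end{proof}

The \emph{tetrablock} is the image of the symmetric $2\times2$ matrices $S$ of norm less than $1$ under $\pi(S)=(s_{11},s_{22},\det S)$ \cite{AWY}. The \emph{pentablock} is the image of all $2\times2$ matrices of norm less than $1$ under $\pi(S)=(s_{22},s_{12}+s_{21},-\det S)$; this is the definition of \cite{ALY} with the columns exchanged. Both have weights $1,1,2$.

\begin{example}\label{ex2}
The tetrablock and the pentablock are faceted.
\end{example}
\begin{proof}
Let $v,w$ be an orthonormal basis of $\C^2$ with $0<|v_1|<|v_2|$, and put
\[
L_v(x,y)=x\,ww^T+y\,vv^T,\qquad \ell_v(S)=v^*S\bar v .
\]
For a contraction $S$, the conditions $\ell_v(S)=1$, $S\bar v=v$ and $S\in L_v(\Delta\times\{1\})$ are equivalent. Two such vectors $v,v'$ are never orthogonal. If they are not parallel, then
\begin{equation}\label{onept}
\ell_{v'}(L_v(x,1))=x(v'^*w)^2+(v'^*v)^2
\end{equation}
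has modulus $1$ for exactly one $x\in\Delta$, and that $x$ lies in $\T$.

We claim that $\pi\circ L_v$ is a facet. The coordinate $s_{22}$ gives (F1). For the tetrablock, the fibres of $\pi$ are the sets $\{S,RSR\}$ with $R=\mathrm{diag}(1,-1)$. We take $P\circ\pi=(1-\ell_v)(1-\ell_{Rv})$, and \eqref{onept} gives (F3). For the pentablock let $\kappa=-(\bar v_1/\bar w_1)^2\in\D$ and $Y=\bar v\bar v^T+\kappa\bar w\bar w^T$. As $Y$ is symmetric with $y_{11}=0$, there is a polynomial $P$ with $P(\pi(S))=\det(1-SY)$. For a contraction $S$ this vanishes exactly when $S\bar v=v$, and $P(\pi(L_v(x,y)))=(1-y)(1-\kappa x)$. This proves the claim. The facets of $v$ and $v'$ are equivalent if $v'$ is parallel to $v$ or, for the tetrablock, to $Rv$. Otherwise they are apart by \eqref{onept}.

A symmetric unitary is $S=UU^T$ with $U$ unitary, and the unit solutions of $S\bar v=v$ are $v=U(\cos t,\sin t)^T$. For
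\[
U_0=\begin{pmatrix}\cos\frac\pi8&i\sin\frac\pi8\\ i\sin\frac\pi8&\cos\frac\pi8\end{pmatrix}
\]
we have $|v_1|^2=\frac12+\frac{\sqrt2}4\cos2t$. Choose three values of $t$ in $(\pi/4,\pi/2)$. By the implicit function theorem the three vectors extend, with $|v_1|$ held fixed, to solutions $\pm v^j(S)$ on a thin invariant neighbourhood of $\T U_0U_0^T$ in the symmetric unitaries. Write $S=L_{v^j}(1,1)$. By local uniqueness $v^j$ is constant along $t\mapsto L_{v^j}(e^{it},1)$, which is thus an integral curve of $i(S-v^jv^{jT})=iw^jw^{jT}$. These three fields are independent, since no two $w^j$ are parallel. No entry of $U_0U_0^T$ vanishes, so either map $\pi$ is locally biholomorphic on symmetric matrices along the orbit, and injective on the orbit. Take $M$ to be the image of a thin enough neighbourhood.
\end{proof}

From now on $\Omega$ is faceted. If a polynomial vanishes on an open piece of $M$, then by independence of the $X_j$ so do all its derivatives, and it is zero. Since $d\ge3$, each set $\T\cdot D$ lies in a proper algebraic variety, and so meets $M$ in a closed nowhere dense set.

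A \emph{chain} is a finite sequence of points of $M$, its \emph{nodes}, in which each node lies on an integral curve of some $X_j$ through the preceding one. Its facets are all the $\Psi_{\tau,j}$ with $\tau$ a node. Chains are \emph{separated} if facets of different chains are apart and have disjoint discs.

\begin{lemma}\label{chains}
Given finitely many finite lists of non-empty open subsets of $M$, there are separated chains, one for each list, with a node in every set of that list.
\end{lemma}
\begin{proof}
Any two points are joined by a chain, because $M$ is connected and the $X_j$ span its tangent spaces. Construct the chains in turn. If the first node of the new chain is moved with the flow times fixed, every node moves by a local diffeomorphism. So we may assume that no node lies in $\T\cdot D$ for an earlier facet. The new facets are then inequivalent to the earlier ones, hence apart from them. For facets that are apart, $\la\cdot D'$ meets $D$ for only finitely many $\la\in\T$. A small rotation of the new chain therefore makes the discs disjoint.
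\end{proof}

\begin{lemma}\label{high}
Let $\Psi$ be a facet and $O$ a polynomial in $x,y,y^{-1}$ that vanishes when $x/y\in N$. There are polynomials $\phi_k$, for large $k$, such that $\phi_k\circ\Psi-y^kO\to0$ uniformly on $\T^2$ and
\[
\limsup_{k\to\infty,\ \Gamma\ni z'\to z}|\phi_k(z')|\le
\begin{cases}|O(x,y)|&\text{if }z=\Psi(x,y),\ |x|\le|y|=1,\\ 0&\text{if }z\in\Gamma\setminus\T\cdot D.\end{cases}
\]
If $O$ depends only on $x/y$, then $\phi_k$ is homogeneous of degree $k$.
\end{lemma}
\begin{proof}
By (F1) there is an affine function $q$ with $q(\Psi(x,1))=x$. Factorise
\begin{equation}\label{roots}
P(\la\cdot z)=\prod_i(1-\la\ell_i(z)),
\end{equation}
and put $\phi_k(z)=\sum_i\ell_i^k\,O\big(\ell_iq(\ell_i^{-1}\cdot z),\ell_i\big)$. For large $k$ this is a polynomial in $z$ and the $\ell_i$, symmetric in the latter, hence a polynomial in $z$. The assertion about homogeneity is clear.

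On $\Gamma$ the unordered roots vary continuously and $|\ell_i|\le1$. Equality holds exactly when $z=\Psi(x,\ell_i)$ with $|x|\le1=|\ell_i|$, and the corresponding term is then $\ell_i^kO(x,\ell_i)$. If $z$ has two unimodular roots, counted with multiplicity, then (F3) makes all these values of $O$ zero. Terms with $|\ell_i(z)|<1$ tend to $0$ uniformly near $z$. Both limits follow, since at $z=\Psi(x,y)$ the root $y$ contributes exactly $y^kO(x,y)$.
\end{proof}

Call $\zeta\in M$ \emph{regular} if there are homogeneous polynomials $\varpi$ of degree $1$ and $\phi_k$ of each large degree $k$ such that $\varpi(\zeta)=\phi_k(\zeta)=1$, $\|\phi_k\|\to1$, and $\phi_k\to0$ uniformly on compact subsets of $\Gamma\setminus\T\cdot\zeta$.

\begin{corollary}\label{regular}
The regular points are dense in $M$.
\end{corollary}
\begin{proof}
After moving slightly along $X_1$ we have $\zeta=\Psi(1,1)$ for a facet with $1\notin N$, and some coordinate of weight one is non-zero at $\zeta$. The polynomials $\chi_j(x)=(\frac{1+x}2)^j\prod_{x'\in N}\frac{x-x'}{1-x'}$ tend to $0$ locally uniformly on $\Delta\setminus\{1\}$, and $\max_\Delta|\chi_j|\to1$. Apply Lemma \ref{high} to $\chi_j(x/y)$, let $j\to\infty$ slowly with $k$, and divide by the value at $\zeta$.
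\end{proof}

\section{The magic functions of a faceted domain}\label{s4}
\begin{theorem}\label{main}
The magic functions of a faceted domain are residual in $\Sc$. In particular this is so for $G_n$ and $\D^n$ with $n\ge3$, for the tetrablock and for the pentablock.
\end{theorem}

A splitting of $1-f^\vee f$ produces functions $a$ subject to a pointwise inequality. We show that a perturbation of $f$ can force every such $a$ to be constant along a boundary disc on which $f$ is constant. Joining points with equal values of $f$ by chains then forces $a$ to be a function of $f$.

Take $z_0=0$. Let $\mathcal X$ be the set of triples $(a,b,W)$ with $a,b$ analytic and $W$ pluriharmonic on $\Omega$, $|a|^2,|b|^2\le W$ and $W(0)\le1$. It is a compact metrisable space, by Harnack's inequality. For $f\in\Sc$ let $K(f)$ consist of the triples in $\mathcal X$ with
\[
Q_f(a,b):=|a|^2+\frac{|b-f\bar a|^2}{1-|f|^2}=|b|^2+\frac{|a-f\bar b|^2}{1-|f|^2}\le W .
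\]
The form $Q_f$ is that of the two-component de Branges--Rovnyak space. For inner functions on the bidisc, the related space $H^2\cap f\overline{H^2}$ underlies the work of Bickel and Knese \cite{BK}. With $k$ as in \eqref{mob} one computes $Q_{m_c\circ f}(ka,kb)=Q_f(a,b)+2\re\frac{\bar cab}{1-\bar cf}$. So on $K(f)$
\begin{equation}\label{Qmob}
Q_{m_c\circ f}\Big(\frac a{1-\bar cf},\frac b{1-\bar cf}\Big)\le\frac W{(1-|c|)^2}.
\end{equation}

\begin{lemma}\label{crit}
Suppose that the closure of $f(\Omega)$ contains $\T$, and that $a\in\mathrm{span}\{1,f\}$ for all $(a,b,W)\in K(f)$. Then $f$ is magic.
\end{lemma}
\begin{proof}
Let $1-f^\vee f=h_1+h_2$ in $\Hered\Omega$, and let $(E,u)$ be the direct sum of models of $h_1$ and $h_2$. There is a contraction $V=[V_{ij}]$ on $\C\oplus H$ with $V(1,Zu)=(f,u)$ and $V^*(f,u)=(1,Zu)$. For a unit vector $v\in H$ put
\[
a=\langle u,v\rangle,\quad s=(1-V_{22}Z)^{-1}v,\quad b=V_{12}Zs,\quad W=2\re\langle s,v\rangle-1 .
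\]
Then $W(0)=1$ and $V(0,Zs)=(b,s-v)$. Pairing this with $(f,u)$, and then taking norms, gives
\[
a-f\bar b=\langle(1-Z^*Z)u,s\rangle,\qquad\langle(1-Z^*Z)s,s\rangle\le W-|b|^2 .
\]
By Cauchy--Schwarz, $|a-f\bar b|^2\le(1-|f|^2)(W-|b|^2)$. Thus $(a,b,W)\in K(f)$.

It follows that $u$, and by the formula for $V^*$ also $Zu$, is an affine function of $f$. So $h_1(z,z)=\al+\re(\beta f(z))+\gamma|f(z)|^2$ for some constants. This lies between $0$ and $1-|f|^2$, whence $\beta=0$ and $\gamma=-\al$. A hereditary function is determined by its diagonal, so $h_1=\al(1-f^\vee f)$.
\end{proof}

A compact set $\mathcal L\subset\mathcal X$ is a \emph{limit set} at $g\in\Sc$ if $K(f_k)\to\mathcal L$ in the Hausdorff metric for some sequence $f_k\to g$. The graph of $K$ is closed, so $\mathcal L\subset K(g)$. If $g_k\to g$ and $\mathcal L_k$ is a limit set at $g_k$, then a subsequence of $(\mathcal L_k)$ converges to a limit set at $g$, whose members are limits of members of the $\mathcal L_k$. This is how we shall pass to limits.

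For $g\in\Sc$ analytic near $\Gamma$, $c\in\D$ and a facet $\Psi$, consider the following condition on a triple:
\begin{equation}\label{force}
\Big|\int_{\T^2}\bar A\gamma\Big|^2\le C_0\,W(\Psi(p))\int_{\T^2}|g\circ\Psi-c|\,\frac{|\gamma|^2}{\Pi_p},\qquad A=\frac a{1-\bar cg}\circ\Psi .
\end{equation}
It is to hold for all $p\in\D^2$ and all $\gamma\in L^\infty(\T^2)$ whose Fourier series contains only strictly positive powers of $x$. Here $A\in H^2(\D^2)$, since $|a|^2\le W$. Equivalent facets give the same condition. We obtain it by adding polynomials of high degree, as in Aleksandrov's construction of inner functions \cite{Al}.

\begin{proposition}\label{forcing}
Let $g$ be analytic near $\Gamma$, let $\|g\|\le r_0<1$ and $|c_i|\le r_0$, and let $\Psi_i$ be finitely many facets, pairwise apart. There is a limit set at $g$ whose members satisfy \eqref{force} for each pair $(c_i,\Psi_i)$, with $C_0$ depending only on $r_0$.
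\end{proposition}
\begin{proof}
Enlarge the finite set $N_i$ to include each $x$ for which $\Psi_i(x,1)$ lies in some $\T\cdot D_l$, $l\ne i$. Put $F_i=m_{c_i}\circ g\circ\Psi_i$. Let $O_i$ be a polynomial in $x,y,y^{-1}$ that vanishes for $x/y\in N_i$ and satisfies $|F_i|+|O_i|<1$ on $\T^2$, hence on $\Delta\times\T$. Take $\phi_{i,k}$ from Lemma \ref{high} and set
\[
f_k=g+\sum_i\big[m_{-c_i}(m_{c_i}\circ g+\phi_{i,k})-g\big].
\]
At each point of $\Gamma$, the upper limit in Lemma \ref{high} is non-zero for at most one $i$. Hence $\|f_k\|<1$ for large $k$, and $f_k\to g$ on $\Omega$. Fix $i$ and drop it from the notation. Then
\[
H_k:=m_c\circ f_k\circ\Psi=F+y^kO+o(1)\quad\text{uniformly on }\T^2 .
\]

Let $(a_k,b_k,W_k)\in K(f_k)$ converge to $(a,b,W)$ along a subsequence. Let $A_k,A_k'$ be the compositions of $a_k/(1-\bar cf_k)$ and $b_k/(1-\bar cf_k)$ with $\Psi$. They are bounded in $H^2$, and $A_k\to A$ weakly. Integrating \eqref{Qmob} over tori that increase to $\T^2$ gives
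\[
\int\frac{|H_k\bar A_k-A_k'|^2}{1-|H_k|^2}\,\Pi_p\le\frac{W_k(\Psi(p))}{(1-r_0)^2}.
\]
Integrate $H_k\bar A_k-A_k'$ against $\bar y^k\gamma$. The term $A'_k$ contributes nothing, by the condition on $\gamma$, and $\int F\gamma\,\overline{y^kA_k}\to0$ because $y^kA_k\to0$ weakly. Cauchy--Schwarz and the Riemann--Lebesgue lemma yield
\begin{equation}\label{preforce}
\Big|\int O\bar A\gamma\Big|^2\le\frac{W(\Psi(p))}{(1-r_0)^2}\int(1-|F|^2-|O|^2)\frac{|\gamma|^2}{\Pi_p}.
\end{equation}
So \eqref{preforce} holds, for all $i$, throughout some limit set at $g$.

For $y\in\T$ let $O_*(\cdot,y)$ be the outer function of modulus $1-|F(\cdot,y)|$ that is positive at $0$. Then $O_*$ is an $L^2$ limit of admissible polynomials $O$. Indeed, take its Fej\'er means, multiply by constants slightly less than $1$, and multiply by polynomials in $x/y$ that are bounded by $1$, vanish on $N$ and tend to $1$ in $L^2$. Passing to the limit gives \eqref{preforce} for $O_*$. Now replace $\gamma$ by $\gamma/O_*$ and note that
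\[
\frac{1-|F|^2-|O_*|^2}{|O_*|^2}=\frac{2|F|}{1-|F|}\le C(r_0)\,|g\circ\Psi-c|.\qedhere
\]
\end{proof}

Let $\mu(t)=\min(t^4,t^{1/2})$ and $0<\rho\le1$. We say that $g$ is \emph{$(\ep,\rho)$-flat at $\tau\in M$ with value $c$} if
\[
|g(\Psi_{\tau,j}(x,y))-c|\le\ep\,\mu\Big(\frac{|x-1|+|y-1|}\rho\Big)\qquad(x,y\in\T,\ 1\le j\le d).
\]
For $r=1-s\in[0,1)$ put $\kappa_r(y)=\frac1{1-ry}\big(\frac{1-r^2}{1-r\bar y}\big)^3$. Then $\int\bar\phi\kappa_r=\overline{\phi(r)}$ for $\phi\in H^2(\D)$. Since $3|1-ry|\ge s+|y-1|$,
\begin{equation}\label{kappa}
|\kappa_r(y)|\le Cs^{-1}(1+|y-1|/s)^{-4}.
\end{equation}

\begin{lemma}\label{radial}
Let $g$ be $(\ep,\rho)$-flat at $\tau$ with value $c$, and let a triple satisfy \eqref{force} for $\Psi_{\tau,1},\dots,\Psi_{\tau,d}$. Then $\tilde a=a/(1-\bar cg)$ has a limit $\tilde a(\tau)$ along $r\cdot\tau$ as $r\to1$, and
\[
|\tilde a((1-s)\cdot\tau)-\tilde a(\tau)|^2\le C\ep\,\frac s\rho\,W((1-\rho)\cdot\tau),\qquad0<s\le\rho .
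\]
Here $C$ depends only on $C_0$ and on a compact subset of $M$ containing $\tau$.
\end{lemma}
\begin{proof}
In \eqref{force} take $p=(1-\rho,1-\rho)$ and $\gamma=x(1-rx)^{-2}\kappa_r(y)$. The left side is $|\partial_xA_j(r,r)|^2$, where $A_j=\tilde a\circ\Psi_{\tau,j}$. Put $\xi=(s+|x-1|)/\rho$ and $\eta=1+|y-1|/s$. Then
\[
|g\circ\Psi_{\tau,j}-c|\le\ep\mu(\xi)\eta^4,\quad|\gamma|^2\le\frac C{\rho^4\xi^4s^2\eta^8},\quad\frac1{\Pi_p}\le\rho^2(1+\xi)^2\eta^2 .
\]
Since $\mu(\xi)(1+\xi)^2\xi^{-4}$ is integrable on $(0,\infty)$ and $\eta^{-2}$ on $(1,\infty)$,
\[
|\partial_xA_j(r,r)|^2\le C\ep(\rho s)^{-1}W((1-\rho)\cdot\tau).
\]
The vectors $\partial_x\Psi_{\tau,j}(1,1)=-iX_j(\tau)$ form a basis of $\C^d$. Let $\beta_j(\tau)$ be the coordinates in this basis of the derivative of $\la\cdot\tau$ at $\la=1$. They are continuous in $\tau$, and homogeneity gives $\frac d{dr}\tilde a(r\cdot\tau)=\sum\beta_j(\tau)\partial_xA_j(r,r)$. Integrate in $s$.
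\end{proof}

\begin{proposition}\label{wire}
Let $g$ be analytic near $\Gamma$, with $\|g\|\le r_0<1$, and let $|c_i|\le r_0$. Take finitely many separated chains and mark some of their nodes, all in a compact set $M_0\subset M$. Suppose that $g$ is $(\ep,\rho)$-flat with value $c_i$ at each marked node of the $i$th chain. Then there is a limit set at $g$, for each member of which there are numbers $\al_i$ with
\[
\Big|\frac{a(z)}{1-\bar c_ig(z)}-\al_i\Big|^2\le C\ep W(z),\qquad z=(1-\rho)\cdot\tau,
\]
for all marked nodes $\tau$ of the $i$th chain. Here $C$ depends only on $r_0$ and $M_0$.
\end{proposition}
\begin{proof}
We first modify $g$ so that it equals $c_i$ on the union $D_i$ of the discs of the $i$th chain. Let $P_i$ be the product of their polynomials, and put $\chi_{i,t}(z)=(P_i(z)/P_i(t\cdot z))^4$ for $0<t<1$. As $t\to1$, $\chi_{i,t}\to1$ uniformly on compact subsets of $\Gamma\setminus D_i$. Also $\limsup\|\chi_{i,t}\|\le1$, by \eqref{roots} and the inequality $|1-\ell|\le\frac2{1+t}|1-t\ell|$ for $\ell\in\Delta$.

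The $D_i$ are disjoint. So for one fixed $t$ near $1$ the functions $\chi=\chi_{i,t}$ and $\chi'=\prod_{l\ne i}\chi_{l,t}$ satisfy $\|(1-\chi)(1-\chi')\|<1$. Then $\iota_i=\chi'/(\chi+\chi'-\chi\chi')$ is analytic near $\Gamma$, with $1-\iota_i=O(|P_i|^4)$ and $\iota_i=O(|P_l|^4)$ for $l\ne i$. Keeping the $\iota_i$ fixed, set
\[
g_t=g+\sum_i\iota_i\big[m_{-c_i}(\chi_{i,t}\cdot(m_{c_i}\circ g))-g\big].
\]
As $t\to1$, $g_t\to g$ locally uniformly off $\bigcup D_i$, while on $D_i$ we have $\iota_i=1$ and $\iota_l=0$. Hence $\|g_t\|\le r_1$ for $t$ near $1$, with $r_1\in(r_0,1)$ depending only on $r_0$. Moreover
\begin{equation}\label{gt}
|g_t-c_i|\le C'\big(|P_i|^4+|\chi_{i,t}|\,|g-c_i|\big),
\end{equation}
where $C'$ denotes constants that may depend on the data but not on $t$. For each facet $\Psi$ of the $i$th chain, $|P_i\circ\Psi|\le C'|y-1|$ on $\T^2$.

Apply Proposition \ref{forcing} to $g_t$, using one facet from each equivalence class together with the value $c_i$ of its chain. Take a member of the resulting limit set and put $\tilde a=a/(1-\bar c_ig_t)$. Let $\tau$ and $\tau'=\Psi(\om,1)$ be consecutive nodes of the $i$th chain, with $\Psi=\Psi_{\tau,j}$. By \eqref{gt}, $|g_t\circ\Psi-c_i|\le C_t|y-1|^4$. Use \eqref{force} with $p=0$ and
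\[
\gamma=\Big(\frac1{1-rx}-\frac1{1-r\bar\om x}\Big)\kappa_r(y).
\]
By \eqref{kappa} this gives $|\tilde a(r\cdot\tau)-\tilde a(r\cdot\tau')|^2\le C_ts^{-1}s^3$, which tends to $0$ with $s=1-r$.

By \eqref{gt} again, $g_t$ is $(C',1)$-flat at the marked nodes. The radial limits given there by Lemma \ref{radial} agree along each chain, by what was just proved. Hence
\begin{equation}\label{holder}
|\tilde a((1-s)\cdot\tau)-\tilde a((1-s)\cdot\tau')|^2\le C's
\end{equation}
for any two marked nodes $\tau,\tau'$ of the $i$th chain.

Let $t\to1$. Since $g_t\circ\Psi\to g\circ\Psi$ boundedly almost everywhere on $\T^2$, we obtain a limit set at $g$ on which \eqref{force} and \eqref{holder} hold with $g$ in place of $g_t$. Apply Lemma \ref{radial} to $g$, now with $(\ep,\rho)$. By \eqref{holder} the radial limits at the marked nodes of the $i$th chain have a common value $\al_i$.
\end{proof}

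Write $F_\zeta(\la)=F(\la\cdot\zeta)$ for any function $F$ on $\Omega$.

\begin{proposition}\label{slice}
Let $\zeta$ be regular, and let $g$ be analytic near $\Gamma$ with $\|g\|<1$. Suppose that $g_\zeta=rB$, where $0<r<1$ and $B$ is a non-constant finite Blaschke product. Then there is a limit set at $g$ in which every $a_\zeta$ is an analytic function of $B$.
\end{proposition}
\begin{proof}
Let $J$ be a large integer; constants $C$ will be independent of $J$ and of the integers $l,n$ below. Divide $\T$ into $J$ equal arcs $I_i$, let $c_i$ be $r$ times the midpoint of $I_i$, and define $i(\om)$ for $\om\in\T$ by $B(\om)\in I_{i(\om)}$. For $\om^n=1$ put
\[
e_\om=\Big(\frac{1+\bar\om\varpi}2\Big)^l\,\frac1n\sum_{k=n}^{2n-1}\bar\om^k\phi_k .
\]
Then $e_\om(\om'\cdot\zeta)=\delta_{\om\om'}$. The $\phi_k$ concentrate on $\T\cdot\zeta$, where $\varpi(\la\cdot\zeta)=\la$. Using Parseval's identity, we can therefore choose $l$, and then $n\ge\max(l,J^3)$, so that on $\Gamma$
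\begin{equation}\label{eom}
\sum_\om|e_\om|^2<2,\qquad|z-\om\cdot\zeta|\,|e_\om(z)|<1/J .
\end{equation}
Put $\rho=J^{1/16}/n\le1/J$ and $\sigma=1-\rho$.

By Lemma \ref{chains} there are separated chains such that the one with index $i(\om)$ has a marked node $\tau_\om$ as near $\om\cdot\zeta$ as we please. We take the nodes so near that three things hold. First, $|\tau_\om-\om\cdot\zeta|<1/J$, and $\tau_\om$ lies in a fixed compact neighbourhood of $\T\cdot\zeta$ in $M$. Secondly, for every triple in $\mathcal X$, both $a$ and $W$ change by at most $1/J$ between $\sigma\cdot\tau_\om$ and $\sigma\om\cdot\zeta$. Thirdly, after multiplying the vector $e=(e_\om)$ by a matrix near the identity, we have $e_\om(\tau_{\om'})=\delta_{\om\om'}$ and still \eqref{eom}.

Fix a polynomial $\Lambda$ such that $\Lambda$ vanishes to order $8$ at $0$ and $1-\Lambda$ to order $8$ at $1$. Set
\[
g_J=g+\sum_\om(c_{i(\om)}-g)\Lambda(e_\om).
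\]
Since $|c_{i(\om)}-g(z)|\le C(1/J+|z-\om\cdot\zeta|)$, \eqref{eom} gives $\|g_J-g\|\le C/J$. Let $\Psi=\Psi_{\tau_\om,j}$ and $\delta=|x-1|+|y-1|$. The vector polynomial $e\circ\Psi$ has degree at most $3n$, and $\Psi$ has bounded degree. Bernstein's inequality gives, in Euclidean norms on $\T^2$, $|e\circ\Psi-e(\tau_\om)|\le Cn\delta$ and $|\Psi-\tau_\om|\le C\delta$. Therefore
\[
|g_J\circ\Psi-c_{i(\om)}|\le C\min\big\{(n\delta)^8,\ 1/J+\delta\big\}.
\]
Use the geometric mean of the two bounds when $\delta\le\rho$, and the second bound otherwise. This shows that $g_J$ is $(CJ^{-1/4},\rho)$-flat at $\tau_\om$.

Apply Proposition \ref{wire}. We have $|g_J(\sigma\cdot\tau_\om)-c_{i(\om)}|\le C/J$ and $|a|^2\le W$. After multiplying $\al_i$ by $1-r^2$, we thus obtain a limit set at $g_J$ on which
\begin{equation}\label{sample}
|a_\zeta(\sigma\om)-\al_{i(\om)}|^2\le CJ^{-1/4}\big(1+W_\zeta(\sigma\om)\big).
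\end{equation}
Let $\Av$ denote the mean over $\om^n=1$. The Fourier coefficients of $W_\zeta$ and $a_\zeta$ have modulus at most $1$, and $\sigma^n\le\exp(-J^{1/16})$. So $\Av|a_\zeta(\sigma\om)|^2\le\Av W_\zeta(\sigma\om)\le3$. In particular $|\al_{i(\om)}|\le C\sqrt n$.

Let $\la,\la'\in\D$ with $B(\la)=B(\la')$, and put $\psi=\Pi_\la-\Pi_{\la'}$. As $B$ carries harmonic measure at $\la$ to harmonic measure at $B(\la)$, the integral of $\psi$ over $B^{-1}(I_i)$ is zero. This set consists of $\deg B$ arcs, so the corresponding Riemann sum is $O(1/n)$. By \eqref{sample},
\[
\Av\big(a_\zeta(\sigma\om)\psi(\om)\big)=O(J^{-1/8}+Jn^{-1/2})\to0\qquad(J\to\infty).
\]
Pass to a limit set at $g$. If the functions $a$ converge to $a^\infty$, these means tend to $\int a_\zeta^\infty\psi$. For $\psi(\om)=\om^k$ this follows from $\sigma^n\to0$, and uniform approximation extends it to all continuous $\psi$. Hence $a^\infty_\zeta(\la)=a^\infty_\zeta(\la')$, and $a_\zeta^\infty$ factors analytically through $B$.
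\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be a polynomial with $\|q\|<1$, let $\zeta$ be regular and write $q_\zeta=\sum_{j\le l}q_j\la^j$. Adapting Rudin's approximation by rational inner functions \cite{Ru}, put
\[
\theta_k=\frac{q+\varpi^l\phi_k}{1+\phi_k\sum_j\bar q_j\varpi^{l-j}} .
\]
On $\T\cdot\zeta$ we have $|\varpi|=1$ and $\sum\bar q_j\varpi^{l-j}=\bar q\varpi^l$, and elsewhere $\phi_k\to0$. So for large $k$ the function $\theta_k$ is analytic near $\Gamma$; moreover $\|\theta_k\|\to1$ and $\theta_k\to q$ on $\Omega$. Also $B_k=(\theta_k)_\zeta$ is a finite Blaschke product with $B_k(0)=\beta:=q(0)$. Choose $r_k\to1$ with $\|r_k\theta_k\|<1$.

By Proposition \ref{slice} there is a limit set at $r_k\theta_k$ in which $a_\zeta=A\circ B_k$. The functions $A$ are bounded in $H^2$, since $\int|A|^2\Pi_\beta=\int|a_\zeta|^2\le1$. Membership of $K(r_k\theta_k)$ gives
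\[
\int_\T\big|b_\zeta-r_kB_k\,\overline{A\circ B_k}\big|^2\le1-r_k^2 .
\]
Integrate the function inside the modulus against $(B_k-\beta)(1-\bar\beta B_k)B_k^j$, $j\ge0$. The term $b_\zeta$ contributes nothing, and the other contributes $-r_k(1-|\beta|^2)\int t^{j+2}\overline{A(t)}$. So the Taylor coefficients of $A$ of order at least $2$ are $O(\sqrt{1-r_k})$. Letting $k\to\infty$, we obtain a limit set at $q$ in which $a_\zeta\in\mathrm{span}\{1,q_\zeta\}$.

Let $[F]_j$ be the homogeneous part of $F$ of degree $j$. For $j,m\ge1$, consider the set of $f\in\Sc$ such that
\[
\big|[a]_j(\zeta)[f]_1(\zeta)-[a]_1(\zeta)[f]_j(\zeta)\big|<1/m\quad\text{for all }(a,b,W)\in K(f).
\]
It is open, as $\mathcal X$ is compact and $K$ has closed graph. By the previous paragraph its closure contains every $q$, so it is dense. Let $\zeta$ run through a countable dense set of regular points (Corollary \ref{regular}). For all $f$ in a residual set we then have the polynomial identities
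\begin{equation}\label{ident}
[a]_j[f]_1=[a]_1[f]_j\qquad(j\ge1,\ (a,b,W)\in K(f)).
\end{equation}

Two more properties are generic. First, the set of $f$ whose range meets a given open subdisc of $\D$ is open, and it is dense because $r_k\theta_k(\Omega)\supset r_k\D$. So generically $f(\Omega)$ is dense in $\D$. Secondly, the condition that the linear form $[f]_1$ be non-zero and fail to divide some $[f]_j$, $j\geq 2$, is open. It is dense, as one sees by adding to $q$ small multiples of $\varpi$ and of a high power of a suitable coordinate.

Take $f$ with all these properties. Since $[f]_1$ is prime, \eqref{ident} gives $[a]_1=t[f]_1$ for some $t\in\C$, and then $[a]_j=t[f]_j$ for all $j\ge1$. Thus $a\in\mathrm{span}\{1,f\}$, and $f$ is magic by Lemma \ref{crit}. Examples \ref{ex1} and \ref{ex2} give the last assertion.
\end{proof}

Together with Theorem \ref{rays} this yields the following.

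\begin{corollary}
If $\Omega$ is faceted, a non-empty set $\M\subset\Sc$ generates $\Hered\Omega$ if and only if $\widehat\M=\Sc$. Otherwise there is a simultaneously diagonalisable tuple $T$ of matrices, with spectrum in $\Omega$ and $\|f(T)\|\le1$ for all $f\in\M$, for which $\Omega$ is not a spectral domain.
\end{corollary}

For instance, the rational functions of any given bounded degree do not suffice. The restriction to $n\ge3$ is sharp: by \cite{AY}, the magic functions of $\D$, $\D^2$ and $G_2$ are all linear fractional.

\section{Carath\'eodory extremals}\label{s5}
A \emph{Carath\'eodory extremal} for $x,y\in\Omega$ is a function $f\in\Sc$ that maximises the pseudohyperbolic distance between $f(x)$ and $f(y)$. A compact generating family contains one \cite{AY,Bi}, and it is observed at the end of \cite{AY} that $\D$, $\D^2$ and $G_2$ therefore have magic extremals. By Theorem \ref{main} the magic functions need not form a closed set, but the conclusion survives.

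\begin{theorem}\label{cara}
Every pair of points of every domain in $\C^d$ has a magic Carath\'eodory extremal.
\end{theorem}
\begin{proof}
Take $z_0=x$, and choose $F\in\Sc_0$ with $|F(y)|=c:=c(y)$. Put
\[
\Theta(h)=h(x,x)-2\re h(y,x)+\frac{h(y,y)}{1-c^2}.
\]
For $h=g^\vee(1-f^\vee f)g$ with $f\in\Sc_0$,
\[
\Theta(h)=|g(x)-g(y)|^2+|g(y)|^2\,\frac{c^2-|f(y)|^2}{1-c^2}\ge0 .
\]
At $h=1-F^\vee F$ we have $\Theta(h)=0$ and $h(x,x)=1$. By Theorem \ref{rays}(2) and \eqref{mob}, some $h$ of the above form with $f$ magic has $\Theta(h)=0$ and $h(x,x)>0$. Then $g(y)=g(x)\ne0$, and so $|f(y)|=c$.
\end{proof}

Theorem \ref{main} determines the closure of the set of magic functions and all generating families. Being a category theorem, it does not decide whether a given function is magic. Its proof also depends on discs in the boundary, and we do not know whether its conclusion holds for the Euclidean ball, or for every bounded domain of dimension at least three.

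\end{document}
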